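\documentclass[12pt]{amsart}
\usepackage{dsfont}
\usepackage{enumerate}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathds 1}
\newcommand{\SSS}{\mathcal S}
\newcommand{\Sc}{\mathrm s}
\newcommand{\tssm}{\tilde{\mathrm s}}
\newcommand{\csm}{c^{sm}}
\newcommand{\ssm}{s^{sm}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[SSM classes of rank loci from one Grassmannian]{Segre-Schwartz-MacPherson classes of rank loci from one Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

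\begin{abstract}
Feh\'er and Rim\'anyi expressed the equivariant Segre-Schwartz-MacPherson (SSM) class of the set of matrices of a given rank as a multiplicity-free sum of their $\tssm_\lambda$ functions. We give a short proof of this theorem. The direct sum map embeds a product of two Grassmannians in a third one, and there the rank condition becomes a union of Schubert cells, one for each term of the formula. The proof uses no interpolation, weight functions or residues. The stability of the SSM class, which is an input of the original proof, comes out as a consequence.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Rank loci, SSM class, $\tssm$-expansion}

The basic example of a degeneracy locus is the set of points where a map of vector bundles $A\to B$, of ranks $k$ and $n=k+l$, has an $r$-dimensional kernel. Its local model is
\[
\Sigma^r_{k,n}=\{\phi\in\Hom(\C^k,\C^n):\dim\ker\phi=r\},
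\]
with the action of $GL_k(\C)\times GL_n(\C)$. By the Giambelli-Thom-Porteous formula, the equivariant fundamental class of its closure is the Schur function of the $r\times(r+l)$ rectangle, evaluated at $c(B)/c(A)$.

The SSM class adds higher degree terms to the fundamental class, and these determine, for instance, the Euler characteristics of degeneracy loci. Parusi\'nski and Pragacz \cite{PP} computed them by a sieve formula. Feh\'er and Rim\'anyi introduced deformations $\tssm_\lambda$ of the Schur functions, and proved \cite[Theorem 9.1]{FR} that the signs disappear in this basis:
\begin{equation}\label{eqn:intro}
\ssm(\Sigma^r_{k,n})=\sum_{\lambda_r\geq r+l\geq\lambda_{r+1}}\tssm_\lambda\big(c(B)/c(A)\big).
\end{equation}
The purpose of this paper is a direct proof of (\ref{eqn:intro}), see Theorem \ref{thm:main}.

\subsection{The route through matrix Schubert cells}\label{sec:old}

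The proof in \cite{FR} has five steps.
\begin{enumerate}[(a)]
\item Chern-Schwartz-MacPherson (CSM) classes of orbits are characterized by interpolation conditions.
\item Weight functions are shown to satisfy these conditions for matrix Schubert cells.
\item For trivial $B$, a residue calculation converts the classes of the cells of full rank into $\tssm_\lambda$ functions.
\item The cells of smaller rank are reduced to those of full rank by letting the number of rows tend to infinity.
\item To recover $B$, one uses that $\ssm(\Sigma^r_{k,n})$ is a series in $c(B)/c(A)$ depending only on $r$ and $l$, and identifies this series by letting $k\to\infty$.
\end{enumerate}
Steps (a) and (b) can be replaced by a calculation on a resolution, as Feh\'er, Rim\'anyi and Weber did in K-theory \cite{FRW}. This does not remove the other steps: the class of a matrix Schubert cell is in general not symmetric in the Chern roots of $B$, and it matches $\tssm_\lambda$ only after these are set to zero. Other formulas for rank loci are given in \cite{FRW,R1,ACT}. Rim\'anyi's recent paper \cite{R2} quotes (\ref{eqn:intro}) from \cite{FR}, interprets it in a six-vertex model, and proves symmetric and skew-symmetric analogues.

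\subsection{The route through the direct sum map}

Suppose that $A\subset\C^p$, that $B=\C^p/K$, and that the map $A\to B$ is induced by a linear map $g:\C^p\to\C^p$. Then
\[
\ker(A\to B)\cong(A\oplus K)\cap\operatorname{graph}(g).
\]
Thus the rank of $A\to B$ is determined by the Schubert cell containing $A\oplus K$. In Section \ref{sec:main} we show that (\ref{eqn:intro}) is the additivity of SSM classes for the resulting decomposition. The bundles $A$ and $B$ are treated at the same time, so nothing like (d) or (e) is needed.

The only calculation left is the ordinary SSM class of an ordinary Schubert cell. The answer is known \cite[Appendix B]{FR}, but we prove it in full in Section \ref{sec:cells}, by one push-forward from a flag bundle. This takes the place of (a)--(c). The interpolation theorem and the weight function formula of \cite{FR} are of independent interest; we neither use nor reprove them.

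The ingredients are classical. The resolution in Section \ref{sec:cells} is that of Kempf and Laksov \cite{KL}. Using it, with its boundary divisors, to compute CSM classes of Schubert cells is due to Aluffi and Mihalcea \cite{AM}; see also \cite{FRW,ACT}. Turning a rank condition into a Schubert condition by means of a graph is standard for fundamental classes \cite{KL}, \cite[Chapter 14]{F}, and the direct sum map is a familiar tool of Schubert calculus. Our contribution is the observation that together they prove (\ref{eqn:intro}).

\subsection{Conventions}

Varieties are complex, and cohomology has complex coefficients. A class in $H^{2i}$ is said to have degree $i$. Partitions are padded with zeros as needed, and $\lambda_0=\infty$.

\section{Background on CSM and SSM classes}\label{sec:background}

Let $M$ be a smooth projective variety. MacPherson \cite{M} assigns to a constructible function $f$ on $M$ a class $\csm(f)$, which we regard as an element of $H^*(M)$ by Poincar\'e duality. Put $\ssm(f)=\csm(f)/c(TM)$. For the indicator function $f=\E_Z$ we write $\csm(Z\subset M)$ and $\ssm(Z\subset M)$, or just $\csm(Z)$ and $\ssm(Z)$. We need four general properties.
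\begin{enumerate}[(i)]
\item The classes $\csm(f)$ and $\ssm(f)$ are linear in $f$.
\item If $\iota:Z\subset M$ is a smooth closed subvariety with normal bundle $\nu$, then $\ssm(Z)=\iota_*(1/c(\nu))$.
\item If a morphism $\pi:Y\to M$ of smooth projective varieties is injective on the constructible set $Z\subset Y$, then $\csm(\pi(Z))=\pi_*\csm(Z)$.
\item Let the smooth closed subvariety $X\subset M$ be transversal to the strata of an algebraic Whitney stratification of $M$. Then for every stratum $\Omega$ we have $\ssm(X\cap\Omega\subset X)=\ssm(\Omega\subset M)|_X$.
\end{enumerate}
The first three are special cases of MacPherson's theorem. For (iv) see \cite{S} or \cite[Section 3]{O2}. We will apply it to Schubert cells, which form a Whitney stratification because they are the finitely many orbits of an algebraic group.

Let $V$ be a representation of a linear algebraic group $G$ with finitely many orbits. The equivariant SSM class $\ssm(\Sigma)$ of an orbit $\Sigma$ lies in the completion of $H^*(BG)$. All we use about it is its universal property.

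\begin{theorem}[Ohmoto {\cite[Section 7]{O1}, \cite[Section 3]{O2}}]\label{thm:ohmoto}
Let $E$ be a vector bundle with fiber $V$ and structure group $G$ over a smooth projective variety $X$. Stratify $E$ by the orbits in its fibers, and let $\sigma$ be a section transversal to all strata. Then the characteristic class $\ssm(\Sigma)$ of $E$ equals the ordinary SSM class of $\{x\in X:\sigma(x)\in\Sigma\}\subset X$.
\end{theorem}

The theorem is usually stated for closed invariant subvarieties; the version for orbits follows by linearity.

\section{The $\tssm_\lambda$ functions}\label{sec:tssm}

We recall the definition from \cite[Section 8]{FR}. Let $c_i$ be a variable of degree $i$ for $i\geq1$, and put $c_0=1$ and $c_i=0$ for $i<0$. For $a\in\N^d$ let
\[
\Sc_a=\det(c_{a_i+j-i})_{i,j=1,\ldots,d}.
\]
The rule $z_1^{a_1}\cdots z_d^{a_d}\mapsto\Sc_a$ defines a degree preserving linear map
\[
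\SSS:\C[[z_1,\ldots,z_d]]\to\C[[c_1,c_2,\ldots]].
\]
For a partition $\lambda$ with at most $d$ parts consider the power series
\begin{equation}\label{eqn:P}
P_{\lambda,d}=\prod_{i=1}^d\left(\frac{z_i}{1+z_i}\right)^{\lambda_i}\prod_{1\leq i\leq j\leq d}\frac{1+z_i-z_j}{1+z_i}.
\end{equation}

\begin{lemma}[cf.\ {\cite[Lemma 8.1]{FR}}]\label{lem:limit}
The series $\SSS(P_{\lambda,d})$ and $\SSS(P_{\lambda,d+1})$ agree in degrees $\leq d$.
\end{lemma}

\begin{proof}
We have $P_{\lambda,d+1}|_{z_{d+1}=0}=P_{\lambda,d}$ and $\Sc_{(a,0)}=\Sc_a$. So the difference involves only terms $\Sc_a$ with $a\in\N^{d+1}$ and $a_{d+1}>0$. If such a determinant is nonzero, then its rows are distinct, so the positive integers $a_i+d+1-i$ are distinct. Their sum is then at least $1+\cdots+(d+1)$, which means $\sum a_i\geq d+1$.
\end{proof}

\begin{definition}[{\cite[Definition 8.2]{FR}}]
Let $\tssm_\lambda=\lim_{d\to\infty}\SSS(P_{\lambda,d})$.
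\end{definition}

Thus $\tssm_\lambda$ agrees with $\SSS(P_{\lambda,d})$ in degrees $\leq d$. It has no terms of degree less than $|\lambda|$, so sums of $\tssm_\lambda$ over infinite sets of partitions make sense.

\begin{example}\label{ex:empty}
From $P_{0,2}=1-(z_1+2z_2)+(z_1^2+3z_1z_2+2z_2^2)-\cdots$, together with $\Sc_{01}=0$ and $\Sc_{02}=-\Sc_{11}$, we get
\[
\tssm_0=1-\Sc_1+(\Sc_2+\Sc_{11})-\cdots=1-c_1+c_1^2-\cdots.
\]
\end{example}

\section{SSM classes of Schubert cells are $\tssm_\lambda$ functions}\label{sec:cells}

Let $S$ be the tautological subbundle on $\Gr_d(\C^N)$, and fix a complete flag $\C^N=F^0\supset F^1\supset\cdots\supset F^N=0$. For a partition $\lambda$ in the $d\times(N-d)$ rectangle put $m_i=\lambda_i+d-i$, so that $N>m_1>\cdots>m_d\geq0$. The Grassmannian is the disjoint union of the Schubert cells
\begin{equation}\label{eqn:cell}
\Omega_\lambda=\big\{W:\dim(W\cap F^j)=\#\{i:m_i\geq j\}\text{ for all }j\big\}.
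\end{equation}

Let $\Fl$ be the variety of chains $0=W_0\subset W_1\subset\cdots\subset W_d\subset\C^N$ with $\dim W_i=i$, and put $z_i=-c_1(W_i/W_{i-1})\in H^2(\Fl)$. The map $\pi:\Fl\to\Gr_d(\C^N)$, $W_\bullet\mapsto W_d$, is the full flag bundle of $S$. Its relative tangent bundle $T_\pi$ has Chern roots $z_i-z_j$ for $i<j$, and its Gysin map is
\[
\pi_*f(z)=\sum_{w\in S_d}w\left(\frac{f(z)}{\prod_{i<j}(z_i-z_j)}\right),
\]
see e.g.\ \cite{T}. The complete symmetric polynomials of the $z_i$ are the components of $1/c(S)$. Hence, by the Jacobi-Trudi identity \cite[I.3]{Mac}, for every monomial $P$, and so for every power series $P$, we have
\begin{equation}\label{eqn:gysin}
\pi_*\Big(P(z)\prod_{i=1}^dz_i^{d-i}\Big)=\SSS(P)\big|_{c=1/c(S)}.
\end{equation}

\begin{proposition}\label{prop:cell}
We have
\[
\ssm(\Omega_\lambda\subset\Gr_d(\C^N))=\SSS(P_{\lambda,d})\big|_{c=1/c(S)}.
\]
In particular, this class agrees with $\tssm_\lambda|_{c=1/c(S)}$ in degrees $\leq d$.
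\end{proposition}

\begin{proof}
For $N\geq e_1\geq\cdots\geq e_d\geq0$ let
\[
Z_e=\{W_\bullet\in\Fl:W_i\subset F^{e_i}\text{ for }i=1,\ldots,d\}.
\]
Impose these conditions one at a time. Where the first $i-1$ hold we have $W_{i-1}\subset F^{e_i}$, so the $i$th is the vanishing of the natural section of $\Hom(W_i/W_{i-1},\C^N/F^{e_i})$. This bundle has $e_i$ Chern roots, all equal to $z_i$. The section is transversal to zero. Indeed, this can be checked on the space of linearly independent tuples $(w_1,\ldots,w_d)$, which fibers over $\Fl$. There the section is the linear map $w_i\bmod F^{e_i}$, and the earlier conditions do not involve $w_i$. So $Z_e$ is smooth (possibly empty), and (ii) gives
\[
\ssm(Z_e\subset\Fl)=\prod_{i=1}^d\left(\frac{z_i}{1+z_i}\right)^{e_i}.
\]

Now let $Z=\{W_\bullet\in Z_m:W_i\not\subset F^{m_i+1}\text{ for }i=1,\ldots,d\}$. We have
\[
\E_Z=\sum_{\varepsilon\in\{0,1\}^d}(-1)^{\varepsilon_1+\cdots+\varepsilon_d}\,\E_{Z_{m+\varepsilon}},
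\]
and each $m+\varepsilon$ is weakly decreasing with entries at most $N$. By (i),
\begin{equation}\label{eqn:Z}
\ssm(Z)=\prod_{i=1}^d\left(\frac{z_i}{1+z_i}\right)^{m_i}\left(1-\frac{z_i}{1+z_i}\right)=\prod_{i=1}^d\frac{z_i^{m_i}}{(1+z_i)^{m_i+1}}.
\end{equation}

The map $\pi$ sends $Z$ bijectively onto $\Omega_\lambda$. To see this, let $W_\bullet\in Z$ and choose $w_i\in W_i\setminus F^{m_i+1}$. Since $w_i\in F^{m_i}\setminus F^{m_i+1}$ and the $m_i$ are distinct, the $w_i$ form an echelon basis of $W_d$: the space $W_d\cap F^j$ is spanned by the $w_i$ with $m_i\geq j$. Hence $W_d\in\Omega_\lambda$ and $W_i=W_d\cap F^{m_i}$. Conversely, for $W\in\Omega_\lambda$ the spaces $W\cap F^{m_i}$ form a point of $Z$ by (\ref{eqn:cell}).

Therefore (iii), the projection formula and (\ref{eqn:Z}) give
\[
\ssm(\Omega_\lambda)=\pi_*\big(\ssm(Z)\,c(T_\pi)\big)
=\pi_*\Bigg(\prod_{i=1}^d\frac{z_i^{m_i}}{(1+z_i)^{m_i+1}}\prod_{i<j}(1+z_i-z_j)\Bigg).
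\]
In (\ref{eqn:P}) the denominator $1+z_i$ occurs $\lambda_i+(d-i+1)=m_i+1$ times. So the class being pushed forward is $P_{\lambda,d}\prod_iz_i^{d-i}$, and (\ref{eqn:gysin}) finishes the proof.
\end{proof}

\section{SSM classes of rank loci}\label{sec:main}

Let $\alpha_1,\ldots,\alpha_k$ and $\beta_1,\ldots,\beta_n$ be the Chern roots of the two factors of $G=GL_k(\C)\times GL_n(\C)$, which acts on $\Hom(\C^k,\C^n)$ by changes of bases. Write $\rho^{k,n}$ for the substitution
\[
1+c_1t+c_2t^2+\cdots\ \mapsto\ \frac{\prod_{j=1}^n(1+\beta_jt)}{\prod_{i=1}^k(1+\alpha_it)}.
\]

\begin{theorem}[{\cite[Theorem 9.1]{FR}}]\label{thm:main}
Let $k,n\geq0$, $l=n-k$ and $0\leq r\leq k$. The $G$-equivariant SSM class of $\Sigma^r_{k,n}$ is
\begin{equation}\label{eqn:main}
\ssm(\Sigma^r_{k,n})=\rho^{k,n}\Bigg(\sum_{\lambda_r\geq r+l\geq\lambda_{r+1}}\tssm_\lambda\Bigg).
\end{equation}
\end{theorem}

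\begin{proof}
Fix $D\geq1$; we prove (\ref{eqn:main}) in degrees $\leq D$. Choose $p\geq D+\max(k,n)$, put $d=p-l$, and consider the closed embedding
\[
X=\Gr_k(\C^p)\times\Gr_{p-n}(\C^p)\hookrightarrow\Gr_d(\C^p\oplus\C^p),\qquad(A,K)\mapsto A\oplus K.
\]
On $X$ we have the tautological bundles $A$ and $B=\C^p/K$, of ranks $k$ and $n$, and
\begin{equation}\label{eqn:restrict}
\frac{1}{c(S)}\bigg|_X=\frac{1}{c(A)\,c(K)}=\frac{c(B)}{c(A)}.
\end{equation}
On the two factors of $X$, the relations among the Chern classes of $A$, respectively $B$, have degree greater than $p-k$, respectively $p-n$. So evaluation at $(A,B)$ is injective on $H^*(BG)$ in degrees $\leq D$, and it is enough to prove (\ref{eqn:main}) after this evaluation.

Choose the flag $F^\bullet$ in $\C^p\oplus\C^p$ generically. By Kleiman's theorem \cite{Kl}, all its Schubert cells are transversal to $X$. Its middle member $F^p$ is the graph of a generic linear map $g:\C^p\to\C^p$. The composition
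\[
\sigma_g:A\hookrightarrow\C^p\xrightarrow{\ g\ }\C^p\twoheadrightarrow B
\]
is a section of $\Hom(A,B)$. Every linear map $A_x\to B_x$ arises from some $g$, so $(g,x)\mapsto\sigma_g(x)$ is a submersion onto the total space of $\Hom(A,B)$. By generic smoothness, $\sigma_g$ is transversal to the rank strata for generic $g$. Hence, by Theorem \ref{thm:ohmoto}, the left side of (\ref{eqn:main}) evaluates to the SSM class of
\[
X^r=\{x\in X:\dim\ker\sigma_g(x)=r\}.
\]

At each point of $X$ we have
\[
(A\oplus K)\cap F^p=\{(a,g(a)):a\in A,\ g(a)\in K\}\cong\ker\sigma_g.
\]
If $A\oplus K\in\Omega_\lambda$, then by (\ref{eqn:cell}) the dimension of this space is
\[
\#\{i\leq d:\lambda_i+d-i\geq p\}=\#\{i\leq d:\lambda_i-i\geq l\}.
\]
The sequence $\lambda_i-i$ is strictly decreasing and $r<d$, so this number is $r$ exactly when $\lambda_r\geq r+l\geq\lambda_{r+1}$. That is,
\begin{equation}\label{eqn:decomp}
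X^r=\bigsqcup_{\lambda_r\geq r+l\geq\lambda_{r+1}}X\cap\Omega_\lambda,
\end{equation}
where $\lambda$ is confined to the $(p-l)\times(p+l)$ rectangle.

By (iv), Proposition \ref{prop:cell} and (\ref{eqn:restrict}), the class $\ssm(X\cap\Omega_\lambda\subset X)$ agrees with $\tssm_\lambda|_{c=c(B)/c(A)}$ in degrees $\leq D$, since $D\leq d$. Both sides of the rectangle are at least $D$, so a partition that does not fit in it has $|\lambda|>D$ and contributes nothing to (\ref{eqn:main}) in these degrees. Applying (i) to (\ref{eqn:decomp}) proves the theorem.
\end{proof}

\begin{example}
Let $k=n=1$ and $r=0$. Then $X$ consists of pairs of a line $A$ and a hyperplane $K$ in $\C^p$, and $X^0=\{g(A)\not\subset K\}$ is the intersection of $X$ with the open cell of $\Gr_p(\C^{2p})$. The theorem gives $\ssm(\Sigma^0_{1,1})=\rho^{1,1}(\tssm_0)$. On the other hand, $X^0$ is the complement of a smooth divisor of class $c_1=c_1(B)-c_1(A)$. So its SSM class is $1-c_1/(1+c_1)=1-c_1+c_1^2-\cdots$, in agreement with Example \ref{ex:empty}.
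\end{example}

\begin{remark}
The decomposition (\ref{eqn:decomp}) explains the theorem term by term, with the variables $\beta_j$ present: up to any given degree, each summand is the SSM class of one piece of a degeneracy locus. The sum in (\ref{eqn:main}) depends only on $r$ and $l$, so the stability used in step (e) of Section \ref{sec:old} follows from the formula. The assumption $k\leq n$ of \cite{FR} was not needed.
\end{remark}

\begin{thebibliography}{FRW}

\bibitem[AM]{AM} P. Aluffi, L. C. Mihalcea, \emph{Chern classes of Schubert cells and varieties}, J. Algebraic Geom. 18 (2009), 63--100.

\bibitem[ACT]{ACT} D. Anderson, L. Chen, N. Tarasca, \emph{Motivic classes of degeneracy loci and pointed Brill-Noether varieties}, arXiv:2010.05928.

\bibitem[FR]{FR} L. M. Feh\'er, R. Rim\'anyi, \emph{Chern-Schwartz-MacPherson classes of degeneracy loci}, Geom. Topol. 22 (2018), 3575--3622; arXiv:1706.05753.

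\bibitem[FRW]{FRW} L. M. Feh\'er, R. Rim\'anyi, A. Weber, \emph{Motivic Chern classes and K-theoretic stable envelopes}, Proc. Lond. Math. Soc. 122 (2021), 153--189; arXiv:1802.01503.

\bibitem[F]{F} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[KL]{KL} G. Kempf, D. Laksov, \emph{The determinantal formula of Schubert calculus}, Acta Math. 132 (1974), 153--162.

\bibitem[Kl]{Kl} S. L. Kleiman, \emph{The transversality of a general translate}, Compositio Math. 28 (1974), 287--297.

\bibitem[Mac]{Mac} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem[M]{M} R. MacPherson, \emph{Chern classes for singular algebraic varieties}, Ann. of Math. 100 (1974), 423--432.

\bibitem[O1]{O1} T. Ohmoto, \emph{Equivariant Chern classes of singular algebraic varieties with group actions}, Math. Proc. Cambridge Philos. Soc. 140 (2006), 115--134; arXiv:math/0407348.

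\bibitem[O2]{O2} T. Ohmoto, \emph{Singularities of maps and characteristic classes}, Adv. Stud. Pure Math. 68 (2016), 191--265; arXiv:1309.0661.

\bibitem[PP]{PP} A. Parusi\'nski, P. Pragacz, \emph{Chern-Schwartz-MacPherson classes and the Euler characteristic of degeneracy loci and special divisors}, J. Amer. Math. Soc. 8 (1995), 793--817.

\bibitem[R1]{R1} R. Rim\'anyi, \emph{Motivic characteristic classes in cohomological Hall algebras}, arXiv:1808.05654.

\bibitem[R2]{R2} R. Rim\'anyi, \emph{Probability-theoretic interpretation of degeneracy locus formulas}, arXiv:2609.06237.

\bibitem[S]{S} J. Sch\"urmann, \emph{Chern classes and transversality for singular spaces}, in: Singularities in geometry, topology, foliations and dynamics, Trends Math., Birkh\"auser, 2017, 207--231.

\bibitem[T]{T} L. W. Tu, \emph{Computing the Gysin map using fixed points}, arXiv:1507.00283.

\end{thebibliography}

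\end{document}
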